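\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}

\newcommand{\ybar}{\overline{y}}
\newcommand{\sbar}{\overline{s}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Whom to teach when students can delegate to AI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A teacher assigns one sequence of tasks to a class whose students differ in skill, learn by doing, and can hand any task to artificial intelligence (AI).
Davies (2026) solves the one-student problem and asks whether a class should be taught to its best, median, or worst student.
I answer this question when AI is strong: it matches students on purely effort-intensive tasks, and no student's skill can exceed $e$ times its output.
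Then, for every distribution of skill, every optimal course is the course the teacher would design for a single target student.
Stronger students always work and weaker students always delegate.
The target rises as AI improves, falls as the course lengthens, and lies below the median teachable student if the distribution has an increasing hazard rate.
The constant $e$ is best possible: beyond it, optimal courses can contain arbitrarily many remedial waves.
\end{abstract}

\section{Introduction}

Students who let AI do their coursework learn less (Bastani et al., 2025).
Davies (2026) studies how a teacher should respond when she cannot ban AI but can redesign her tasks.
His teacher has one student, and she holds that student indifferent between working and delegating until he outgrows the temptation.

A teacher with a whole class cannot follow this advice.
A task that leaves one student indifferent drives all weaker students to AI and draws too little effort from stronger ones.
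Davies suggests that she may choose to abandon weak students, and he leaves open whom she should teach to.

The difficulty is that she need not teach to the same person throughout.
She could include everyone at first and weed students out later, or start with the strong and return for the weak, or alternate.
Each task changes the whole distribution of skill, so the state variable is a distribution, and the greedy argument that solves the one-student problem no longer applies.
I show that when AI is strong, every such change of audience is a mistake.
The teacher's dynamic problem then reduces to the choice of one number.

\paragraph{Model overview.}
I keep the preferences and technology of Davies (2026) and replace his student with an arbitrary bounded distribution of students.
On each task, a myopic student (he) either works and gains skill, or submits AI's output $\ybar$ and gains none.
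The teacher (she) chooses how much each task relies on effort rather than skill.
She maximizes the average skill gain.
Only students whose skill exceeds $\ybar$ can be induced to work, and I call them \emph{teachable}.

\paragraph{Main results.}
First, suppose no course can take any student's skill above $e\ybar$.
Then every optimal course is \emph{targeted}: it is the course that would be optimal if one particular student were alone in the class (Theorem~\ref{thm:target}).
Nobody is dropped partway through and nobody is brought in late.
The result needs no regularity of the distribution and does not assume that learning is gradual.

Second, I locate the target.
For every distribution, it rises with AI's output and falls with the number of tasks (Theorem~\ref{thm:cs}).
If the distribution has an increasing hazard rate, then at least a share $e^{-2/3}>1/2$ of teachable students work (Theorem~\ref{thm:median}).
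So a teacher facing a truncated bell curve that straddles AI's level should aim strictly between her worst and her median teachable student.

Third, the constant $e$ cannot be raised.
Under any higher ceiling there are classes for which every optimal course dips in effort intensity arbitrarily many times, each time to bring in a group that had been delegating (Theorem~\ref{thm:waves}).
Thus the hump shape that Davies finds for one student does not extend to classes.

\paragraph{Related literature.}
The model, the one-student solution, and the question are due to Davies (2026).
Huang and Vishnoi (2026) and Aouad et al.\ (2026) show that AI use can make skills diverge when nobody designs the tasks.
In my setting, divergence is the result of optimal design.

In static models, Costrell (1994) and Betts (1998) study standards that motivate some students and discourage others, and Duflo et al.\ (2011) let a teacher choose one target level of instruction.
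Pritchett and Beatty (2012) simulate curricula that advance at a given pace, and Ellison and Pathak (2025) study how schools divide time among skills.
I allow every path of targets and derive the optimality of a single one.

Theorem~\ref{thm:target} resembles results in which a constant price or threshold is optimal against fixed types (Stokey, 1979; Johari and Schmit, 2018).
Here types grow at rates the teacher controls, and what stays constant is the identity of the marginal student.
I integrate single-crossing inequalities using a common multiplier, in the spirit of Quah and Strulovici (2012).
The proof of Theorem~\ref{thm:median} adapts the argument that a monopolist facing an increasing hazard rate serves at least $1/e$ of the market (e.g., Hartline et al., 2008).

\paragraph{Roadmap.}
Sections~\ref{sec:model} and~\ref{sec:br} set up the problem.
Section~\ref{sec:opt} solves it when AI is strong, and Section~\ref{sec:beyond} considers students who can leave AI far behind.
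Section~\ref{sec:disc} revisits the assumptions and Section~\ref{sec:conc} lists what remains open.
Proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

A teacher assigns tasks $t=0,\ldots,T-1$ to a unit mass of myopic students.
All students face the same tasks.

\paragraph{Working.}
Task $t$ has effort intensity $\eta_t\in(0,1]$.
A student with skill $s$ who exerts effort $x\ge0$ on a task with intensity $\eta$ receives
\[ \pi x^\eta s^{1-\eta}-x^2/2, \]
where $\pi>0$ is his valuation of output.
Let $x^*(s,\eta)$ denote the maximizer and $u^*(s,\eta)$ the maximum.

\paragraph{Delegation.}
Delegating yields output $\ybar$ and payoff $\pi\ybar$.
The student works if and only if $u^*(s,\eta)\ge\pi\ybar$.
When $\eta=1$, a working student produces $\pi$.
I assume throughout that AI does at least as well on such a task:
\[ \ybar\ge\pi. \]

\paragraph{Skill.}
Working raises skill by $r\,x^*(s,\eta)$, where $r>0$, and delegating leaves it unchanged.
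Initial skill has distribution $F$, a probability measure on $(0,\infty)$ whose support has a finite maximum $\sbar>\ybar$.
It may have atoms, so finite classes are included.

\paragraph{Teacher's problem.}
A \emph{course} is a sequence $(\eta_t)\in(0,1]^T$.
Let $s_t$ be the skill, after $t$ tasks, of a student whose initial skill is $s$.
The teacher chooses a course to maximize its \emph{value}
\[ \int(s_T-s)\,dF(s). \]
She knows $F$ and the dynamics are deterministic, so she gains nothing from revising the course as it runs.

\paragraph{Strong AI.}
Section~\ref{sec:opt} imposes the following ceiling:
\begin{equation}\label{C}
\text{a student with initial skill $\sbar$ ends every course with skill at most $e\ybar$.}\tag{C}
\end{equation}
A sufficient condition is $\sbar+rT\sqrt{\pi\ybar}\le e\ybar$ (see Appendix~\ref{app:gain}).
A student's skill is what he produces on a purely skill-intensive task.
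So~\eqref{C} says that, on such tasks, AI achieves at least a share $1/e\approx37\%$ of what the best student could achieve by the end of the course.

\section{Best-responses}\label{sec:br}

It is convenient to label a task by the weakest student willing to work on it.

\begin{lemma}[Thresholds]\label{lem:threshold}
Nobody works on a task with $\eta=1$.
For $\eta<1$, let $\beta\equiv\eta/(2-\eta)$ and define the threshold $\theta$ by
\begin{equation}\label{eq:theta}
\log\frac{\theta}{\ybar}=\log(1+\beta)+\frac{\beta}{1-\beta}\log\frac{\ybar(1+\beta)^2}{2\pi\beta}.
\end{equation}
The map $\eta\mapsto\theta$ is a smooth bijection from $(0,1)$ to $(\ybar,\infty)$ with positive derivative.
A student works if and only if $s\ge\theta$.
Moreover, $r\,x^*(s,\eta)$ equals
\begin{equation}\label{eq:Delta}
\Delta(s,\theta)\equiv f(\theta)\Big(\frac s\theta\Big)^{\alpha(\theta)},
\quad\text{where}\quad f(\theta)\equiv r\sqrt{2\pi\ybar\beta}\quad\text{and}\quad\alpha(\theta)\equiv\frac{1-\beta}2.
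\end{equation}
\end{lemma}

From now on I describe courses by their thresholds, with $\theta=\infty$ when $\eta=1$, and treat $\beta$ as a function of $\theta$.
Define
\[ P_\theta(s)\equiv s+\Delta(s,\theta)\qquad\text{and}\qquad\theta^+\equiv P_\theta(\theta)=\theta+f(\theta). \]
The formulas for $\Delta$ and $P_\theta$ make sense even when $s<\theta$, although such a student delegates.
A task moves each student with $s\ge\theta$ to $P_\theta(s)$ and leaves the rest in place.
So it preserves the ranking of students.

On $(\ybar,e\ybar]^2$, the gain $\Delta$ is increasing in both arguments (Lemma~\ref{lem:gain}).
This gives the teacher's trade-off: a higher threshold teaches more to fewer students.

\section{Optimal courses}\label{sec:opt}

\subsection{Targeted courses}

For $k\in(\ybar,\sbar]$, the course \emph{targeted at $k$} has thresholds $k_0=k$ and $k_{t+1}=k_t^+$.
It keeps the student who starts at $k$ indifferent on every task.
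Under~\eqref{C}, it is that student's second-best course in Davies (2026, Theorem~2).
Students who start at or above $k$ work on every task, and the others never work.

Let $g_t(s,k)$ be the gain on task $t$ of a student who starts at $s$, so that $g_t(s,k)=0$ if $s<k$.
The class's gain on task $t$ and the value of the course are
\[ m_t(k)\equiv\int g_t(s,k)\,dF(s)\qquad\text{and}\qquad V_T(k)\equiv\sum_{t<T}m_t(k). \]
I call a maximizer of $V_T$ over $(\ybar,\sbar]$ an \emph{optimal target}.

\begin{theorem}[Teach to one student]\label{thm:target}
Suppose~\eqref{C} holds.
Then an optimal target exists, and a course is optimal if and only if it is targeted at an optimal target.
\end{theorem}

Thus effort intensity rises on every task, at exactly the pace at which the target learns.
The class splits permanently on the first day, and nobody finishes with skill in $[k,k_T)$.

The theorem rests on two properties of the technology.
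The first says that, in a targeted course, gains grow more slowly when the student or the target is stronger.

\begin{lemma}[Growth of gains]\label{lem:growth}
On the set where $\ybar<\theta\le s$ and $P_\theta(s)\le e\ybar$, the ratio
\[ \Gamma(s,\theta)\equiv\frac{\Delta(P_\theta(s),\theta^+)}{\Delta(s,\theta)} \]
is decreasing in both $s$ and $\theta$.
\end{lemma}

It follows that once a lower target delivers as much per task as a higher one, it continues to do so.

\begin{lemma}[Single crossing]\label{lem:sc}
Suppose~\eqref{C} holds, $\ybar<\ell<h\le\sbar$, and $t+1<T$.
If $m_t(\ell)\ge m_t(h)$, then $m_{t+1}(\ell)\ge m_{t+1}(h)$.
The conclusion is strict if $F([h,\sbar])>0$.
\end{lemma}

The second property limits the benefit of scheduling a demanding task early.
Doing so makes later, more accessible tasks more productive.
But this spillover is no larger than the benefit of postponing the demanding task and advancing it by one step.

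\begin{lemma}[Exchanging tasks]\label{lem:exchange}
Suppose $\ybar<\ell\le h$ and $s>\ybar$, and that $h^+\le e\ybar$ and $P_\ell(s)\le e\ybar$.
Then
\[ P_\ell(P_h(s))\le P_{h^+}(P_\ell(s)). \]
\end{lemma}

These lemmas combine as follows.
By induction on $T$, it is enough to rule out courses that change target once, after the first task.
Let $\ell<h$ be the two targets.
Whichever comes first, the value of such a course is at most
\[ \sum_{t<j}m_t(\ell)+\sum_{t\ge j}m_t(h) \]
for some $j$.
This sum takes its early terms from $\ell$ and its late terms from $h$.
By single crossing, that is the wrong order, and one of the two targeted courses does at least as well.

\subsection{The optimal target}

\begin{theorem}[Comparative statics]\label{thm:cs}
Suppose~\eqref{C} holds and $k$ is an optimal target.
\begin{enumerate}
\item[(i)] If the number of tasks falls to $T'\in\{1,\ldots,T-1\}$, then every optimal target is at least $k$.
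\item[(ii)] If AI's output rises to $\ybar'\in(\ybar,\sbar)$, then~\eqref{C} still holds and every optimal target is at least $k$.
\end{enumerate}
\end{theorem}

A weak target starts slowly but accelerates, so he is more attractive in a long course.
Better AI forces the teacher to lower effort intensities, and this is especially costly when the target is close to AI's level.
She responds by aiming higher.
So the set of students who learn nothing expands as AI improves, whatever the distribution of skill.

\begin{theorem}[Aim below the median]\label{thm:median}
Suppose~\eqref{C} holds, $F$ has no atoms, and $S(k)\equiv F([k,\sbar])$ is log-concave on $[\ybar,\sbar)$.
Then in every optimal course, the share of teachable students who work is at least $e^{-2/3}>0.51$.
If $S(k)<S(\ybar)$ for all $k>\ybar$, then this share is also less than one.
\end{theorem}

Log-concavity of $S$ is the increasing hazard rate condition.
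It holds for uniform distributions and for truncated normal, logistic, and exponential distributions.
The last sentence of the theorem confirms Davies's suggestion that the teacher abandons some students whom she could have taught.
The first bounds how many.

\section{Extension: Students who outgrow AI}\label{sec:beyond}

In the one-student problem, the option to delegate stops constraining the teacher at a skill level $\hat s$ (Davies, 2026, Lemma~6).
In my notation, $\hat s$ is the unique solution of $\hat s=e\ybar\,(1+\beta(\hat s))$.
Appendix~\ref{app:waves} shows that
\begin{equation}\label{eq:shat}
e<\frac{\hat s}{\ybar}<e\Big(1+\frac1{\log(2\ybar/\pi)}\Big).
\end{equation}
Call a task $t\in\{1,\ldots,T-2\}$ \emph{remedial} if $\eta_t<\min\{\eta_{t-1},\eta_{t+1}\}$ and a positive mass of students work on it after delegating every earlier task.

\begin{theorem}[Remedial waves]\label{thm:waves}
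Fix $\ybar\ge\pi$, a ceiling $L>\hat s$, and an integer $M\ge1$.
There are $r$, $T$, and a finitely supported $F$ such that no course takes any student's skill above $L$ and every optimal course has at least $M$ remedial tasks.
\end{theorem}

By~\eqref{eq:shat}, $\hat s/\ybar\to e$ as $\ybar/\pi\to\infty$.
Hence Theorem~\ref{thm:target} is false if the $e$ in~\eqref{C} is replaced by any larger constant.

The reason is that students above $\hat s$ learn most from tasks whose intensity falls over time.
Lowering intensity ahead of schedule costs them little, and it brings a weaker group into the course early.
That group then gains skill, which lets the teacher raise intensity again.
In my construction the dips and the groups are small, so the theorem concerns the shape of optimal courses and not the size of the loss from targeting.

Although optimal courses can be intricate without~\eqref{C}, the message of Theorem~\ref{thm:cs}(i) survives in the limit.

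\begin{proposition}[Long courses]\label{prop:long}
Fix $F$, $\pi$, $r$, and $\ybar$.
As $T\to\infty$, the share of teachable students who never work in an optimal course converges to zero.
\end{proposition}

\section{Discussion of modeling assumptions}\label{sec:disc}

\subsection{One course for all}

Suppose~\eqref{C} holds and the teacher can divide the class into a fixed number of sections.
Theorem~\ref{thm:target} applies within each section that has teachable students.
A student gains most from the highest target that does not exceed his skill.
So optimal tracking sorts the students who work into intervals of initial skill and teaches each interval to its lower endpoint.

Letting students choose among tasks is no substitute for tracking.
Among tasks he is willing to work on, a student's payoff falls with effort intensity (Davies, 2026, Lemmas~2 and~5).
So everyone who works picks the least effort-intensive task on the menu.

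The teacher may also weight students by any positive, bounded function of initial skill.
This only changes $F$, so Theorems~\ref{thm:target} and~\ref{thm:cs} still apply.

\subsection{Myopia}

Suppose students see the course in advance, put nonnegative weight on future payoffs, and attach a nondecreasing value to final skill.
They may differ in these respects.
They best-respond and break ties in favor of working.

\begin{proposition}[Foresight]\label{prop:foresight}
In every course, each student ends with at least the skill he would reach if he were myopic.
\end{proposition}

Myopia is therefore the worst case for every course.
So the courses in Theorem~\ref{thm:target} are exactly those that maximize the value a teacher can guarantee when she does not know how forward-looking her students are.

\subsection{Technology}

The induction behind Theorem~\ref{thm:target} uses Cobb--Douglas production only through continuity, monotonicity, and Lemmas~\ref{lem:growth} and~\ref{lem:exchange}.
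If a gain function has weak versions of these properties, then the same induction shows that no course beats all targeted courses.
For example, suppose every student who can meet a standard $\theta$ gains $f(\theta)$, where $f$ is any positive, increasing, concave function.
Then $\Gamma-1$ is the slope of the chord of $f$ over $[\theta,\theta^+]$, which is nonincreasing.
The exchange inequality reduces to $f(h)\le f(h^+)$.

Davies (2026) also lets AI of quality $q$ multiply both effort and delegated output.
Measuring effort in efficiency units turns that model into mine, with $(\pi,\ybar,r)$ replaced by $(\pi q^2,q\ybar,r/q)$.
So Theorem~\ref{thm:target} applies there when $\ybar\ge\pi q$ and skills cannot exceed $eq\ybar$.

\section{Conclusion}\label{sec:conc}

When AI is strong, the best course for a class is the best course for one student.
Under an increasing hazard rate, that student is weaker than the median teachable student.
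Better AI moves the target up and leaves more students to delegate everything, while a longer course moves it down.

Several cases remain open.
I do not know whether Theorem~\ref{thm:target} holds when $\pi/2<\ybar<\pi$, or when the ceiling lies between $e\ybar$ and $\hat s$.
Above $\hat s$, I show that optimal courses can oscillate, but I do not characterize them.
Finally, a teacher who knew that her students were forward-looking might do better than the guarantee in Section~\ref{sec:disc} by using later tasks to reward earlier work.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aouad, A., Lykouris, T., and Zhong, H. (2026). Human-AI productivity paradoxes: Modeling the interplay of skill, effort, and AI assistance. arXiv:2605.11350.

Bastani, H., Bastani, O., Sungu, A., Ge, H., Kabakc\i, \"O., and Mariman, R. (2025). Generative AI without guardrails can harm learning: Evidence from high school mathematics. \emph{PNAS}, 122(26).

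Betts, J. R. (1998). The impact of educational standards on the level and distribution of earnings. \emph{American Economic Review}, 88(1).

Costrell, R. M. (1994). A simple model of educational standards. \emph{American Economic Review}, 84(4).

Davies, B. (2026). Course design in the age of AI. arXiv:2607.18735.

Duflo, E., Dupas, P., and Kremer, M. (2011). Peer effects, teacher incentives, and the impact of tracking: Evidence from a randomized evaluation in Kenya. \emph{American Economic Review}, 101(5).

Ellison, G. and Pathak, P. A. (2025). Optimal school system and curriculum design: Theory and evidence. NBER Working Paper 34091.

Hartline, J., Mirrokni, V., and Sundararajan, M. (2008). Optimal marketing strategies over social networks. \emph{Proceedings of the 17th International Conference on World Wide Web}.

Huang, L. and Vishnoi, N. K. (2026). Path dependence under adaptive AI delegation. arXiv:2603.02950.

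Johari, R. and Schmit, S. (2018). Learning with abandonment. arXiv:1802.08718.

Pritchett, L. and Beatty, A. (2012). The negative consequences of overambitious curricula in developing countries. CESifo Working Paper 4040.

Quah, J. K.-H. and Strulovici, B. (2012). Aggregating the single crossing property. \emph{Econometrica}, 80(5).

Stokey, N. L. (1979). Intertemporal price discrimination. \emph{Quarterly Journal of Economics}, 93(3).
\par}

\appendix
\section{Proofs}\label{app}
\setcounter{lemma}{0}\renewcommand{\thelemma}{A.\arabic{lemma}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

Multiplying skills, $\pi$, and $\ybar$ by a common constant multiplies efforts by that constant and does not change who works.
So I normalize $\ybar=1$, which gives $\pi\le1$.
``Increasing'' and ``decreasing'' are meant strictly.
I write
\[ \sigma\equiv\log s,\quad \tau\equiv\log\theta,\quad d\equiv\frac{1-\beta}{1+\beta},\quad
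\Lambda\equiv\log\frac{(1+\beta)^2}{2\pi\beta}=\log\frac{2}{\pi(1-d^2)},\quad z\equiv\frac{\beta\Lambda}{1-\beta}. \]
Then~\eqref{eq:theta} reads $\tau=\log(1+\beta)+z$.
Also $\Lambda>\log2$ and $\partial\Lambda/\partial\beta=-d/\beta$.
I use the standard bounds
\begin{equation}\label{eq:log}
\frac{2x}{2+x}\le\log(1+x)\le\frac{x}{\sqrt{1+x}}\qquad(x\ge0).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:threshold}}

As in Davies (2026, Lemmas~1 and~2), the first-order condition $\pi\eta x^{\eta-1}s^{1-\eta}=x$ gives
\begin{equation}\label{eq:br}
(x^*)^2=s^{1-\beta}(\pi\eta)^{1+\beta}\qquad\text{and}\qquad u^*=\frac{(x^*)^2}{2\beta}.
\end{equation}
If $\eta=1$, then $u^*=\pi^2/2<\pi$, so nobody works.
Otherwise $u^*$ is increasing in $s$.
Solving $u^*(\theta,\eta)=\pi$ with $\eta=2\beta/(1+\beta)$ gives~\eqref{eq:theta}.
At $s=\theta$ we have $(x^*)^2=2\pi\beta$, and $x^*$ is proportional to $s^{(1-\beta)/2}$, which gives~\eqref{eq:Delta}.
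Finally,
\begin{equation}\label{eq:tauprime}
\frac{\partial\tau}{\partial\beta}=\frac{\Lambda}{(1-\beta)^2}>0,
\end{equation}
with $\tau\to0$ as $\beta\to0$ and $\tau\to\infty$ as $\beta\to1$. \qed

\subsection{Properties of the gain function}\label{app:gain}

Define the elasticities $E(\theta)\equiv\partial\log f/\partial\tau$ and $\eps(s,\theta)\equiv\partial\log\Delta/\partial\tau$.
By~\eqref{eq:tauprime},
\[ E=\frac{(1-\beta)^2}{2\beta\Lambda}=\frac{\alpha}{z}\qquad\text{and}\qquad\frac{\partial\alpha}{\partial\tau}=-\beta E. \]
Hence $\eps=E-\alpha-\beta E(\sigma-\tau)=EN$, where
\begin{equation}\label{eq:N}
N(s,\theta)\equiv1-z-\beta(\sigma-\tau)=\log(1+\beta)+(1-\beta)(1-\tau)+\beta(1-\sigma).
\end{equation}

\begin{lemma}[Properties of the gain function]\label{lem:gain}\leavevmode
\begin{enumerate}
\item[(i)] On $(1,e]^2$ we have $\beta<1/2$ and $\eps\ge(\beta/3)\sqrt{e/s}$. So $N>0$ and $\Delta$ is increasing in both arguments there.
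\item[(ii)] $N$ is decreasing in both arguments on $\{s\ge\theta\}$.
\item[(iii)] $\partial(1/E)/\partial\tau\ge1$.
\item[(iv)] $J(\theta)\equiv Ef/(1-\beta)$ and $f'(\theta)$ are decreasing.
\item[(v)] $f(\theta)/(\theta-1)^{2/3}$ is decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
I first show that
\begin{equation}\label{eq:Lambda}
\Lambda>\max\Big\{2d^2,\ d,\ \frac{3d^2}{2-d^2}\Big\}.
\end{equation}
We have $\Lambda\ge\log2-\log(1-d^2)$.
Applying $\log x\le x-1$ at $x=2(1-d^2)$ gives
\[ \Lambda\ge2d^2+2\log2-1>2d^2+\tfrac18\ge d. \]
With $v\equiv d^2/(2-d^2)$, we also have
\[ \Lambda\ge\log2+\log\frac{1+v}{1-v}\ge\log2+2v+\frac{2v^3}3>3v, \]
because $v-2v^3/3\le\sqrt2/3<\log2$.

(i) At $\beta=1/2$ we have $\tau\ge\log(27/8)>1$, so $\theta\le e$ implies $\beta<1/2$.
On $(1,e]^2$, equation~\eqref{eq:N} and $\beta\ge\log(1+\beta)$ give $N\ge(2-\sigma)\log(1+\beta)$.
Also $z\le1-\log(1+\beta)$.
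So, by~\eqref{eq:log},
\[ \eps\ge\frac{1-\beta}{2}\cdot\frac{\log(1+\beta)}{1-\log(1+\beta)}\,(2-\sigma)\ge\frac{\beta(1-\beta)}{2-\beta}(2-\sigma)\ge\frac\beta3(2-\sigma). \]
Finally, $2-\sigma\ge e^{(1-\sigma)/2}=\sqrt{e/s}$, because $1+x\ge e^{x/2}$ on $[0,1]$.

(ii) Clearly $N$ is decreasing in $s$.
Holding $s\ge\theta$ fixed, \eqref{eq:tauprime} and~\eqref{eq:Lambda} give
\[ \frac{\partial N}{\partial\beta}=\frac{d-\Lambda}{1-\beta}-(\sigma-\tau)<0. \]

(iii) Differentiating $1/E=2\beta\Lambda/(1-\beta)^2$ in $\beta$ and dividing by~\eqref{eq:tauprime} gives
\[ \frac{\partial(1/E)}{\partial\tau}=\frac2d-\frac{2d}\Lambda>\frac1d>1. \]

(iv) $J$ is proportional to $(1-\beta)/(\sqrt\beta\,\Lambda)$, so
\[ \frac{\partial\log J}{\partial\beta}=\frac1{2\beta}\Big(\frac{2d}\Lambda-\frac1d\Big)<0. \]
Hence $f'=Ef/\theta=(1-\beta)J/\theta$ is decreasing too.

(v) The elasticity of $f$ with respect to $\theta-1$ is $E\cdot(1-1/\theta)$.
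Since $1/\theta=e^{-z}/(1+\beta)$, we have $1-1/\theta\le(\beta+z)/(1+\beta)$.
Using $1-\beta=2d/(1+d)$ and~\eqref{eq:Lambda},
\[ E\cdot\Big(1-\frac1\theta\Big)\le\frac d2+\frac{d^2}{(1+d)\Lambda}<\frac d2+\frac{2-d^2}{3(1+d)}=\frac23-\frac{d(1-d)}{6(1+d)}<\frac23.\qedhere \]
\end{proof}

By part~(i), a teachable student with skill $s\le e$ gains at most $f(s)\le r\sqrt\pi$ on any task.
This gives the sufficient condition for~\eqref{C} in Section~\ref{sec:model}.
Part~(i) and induction on $t$ also give the following fact about targeted courses:
\begin{equation}\label{M}
\text{while skills are at most $e$, the gain $g_t(s,k)$ is increasing in $s$ and $k$ on $\{s\ge k\}$.}\tag{M}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:growth}}

Let $s^+\equiv P_\theta(s)\ge\theta^+$, and use a superscript $+$ for functions evaluated at $(s^+,\theta^+)$.
Put $b\equiv\Delta(s,\theta)/s$ and $\phi\equiv f(\theta)/\theta$.
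Then $b=\phi\,(s/\theta)^{\alpha-1}\le\phi$.
Since $\alpha^+<\alpha<1/2$,
\[ \frac{\partial\log\Gamma}{\partial\sigma}=\alpha^+\,\frac{1+\alpha b}{1+b}-\alpha<0. \]
Lemma~\ref{lem:gain}(i) and~(ii) give $0<N^+\le N$.
Therefore
\begin{align*}
\frac{\partial\log\Gamma}{\partial\tau}
&=\alpha^+\,\frac{\eps b}{1+b}+\eps^+\,\frac{1+E\phi}{1+\phi}-\eps\\
&<\frac{\eps^+(1+E\phi)-\eps\,(1+\phi/2)}{1+\phi}
\le\frac{NEE^+}{1+\phi}\Big(\frac1E+\phi-\frac{1+\phi/2}{E^+}\Big).
\end{align*}
By Lemma~\ref{lem:gain}(iii) and~\eqref{eq:log},
\[ \frac1{E^+}\ge\frac1E+\log(1+\phi)\ge\frac1E+\frac{\phi}{1+\phi/2}. \]
So the last bracket is negative.
Any two ordered points of the domain can be joined within it by first raising $s$ and then raising $\theta$, which completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:sc}}

For $s\ge k$, let $\gamma(s,k)\equiv g_{t+1}(s,k)/g_t(s,k)=\Gamma(s_t,k_t)$.
By~\eqref{M} and Lemma~\ref{lem:growth}, $\gamma$ is decreasing in both arguments.
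Set $\lambda\equiv\gamma(h,\ell)>0$.
If $\ell\le s<h$, then $g_{t+1}(s,\ell)\ge\lambda g_t(s,\ell)$.
If $s\ge h$, then $g_t(s,h)>g_t(s,\ell)$, and so
\[ g_{t+1}(s,h)-g_{t+1}(s,\ell)<\gamma(s,\ell)\big(g_t(s,h)-g_t(s,\ell)\big)\le\lambda\big(g_t(s,h)-g_t(s,\ell)\big). \]
Integrating over $s$ gives
\[ m_{t+1}(\ell)-m_{t+1}(h)\ge\lambda\big(m_t(\ell)-m_t(h)\big), \]
with strict inequality if $F([h,\sbar])>0$. \qed

\subsection{Proof of Lemma~\ref{lem:exchange}}

Use subscripts $\ell$ and $h$ for the values of $\alpha$ and $\beta$ at those thresholds.
Define
\[ a\equiv\frac{\Delta(s,h)}s,\qquad b\equiv\frac{\Delta(s,\ell)}s,\qquad s'\equiv s(1+b),\qquad Q\equiv\frac{\Delta(s',h^+)}{\Delta(s',h)}. \]
Lemma~\ref{lem:gain}(i) gives $a\ge b$.
By concavity, $((1+x)^{\alpha_\ell}-1)/x$ is decreasing in $x>0$.
So
\[ \frac{P_\ell(P_h(s))}s=1+a+b(1+a)^{\alpha_\ell}\le1+b+a(1+b)^{\alpha_\ell}. \]
On the other hand, $P_{h^+}(P_\ell(s))/s=1+b+a(1+b)^{\alpha_h}Q$.
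It therefore suffices to show that
\[ (\alpha_\ell-\alpha_h)\log(1+b)\le\log Q. \]

Since $s,\ell>1$ and $\alpha_\ell<1/2$, we have $\Delta(s,\ell)\le f(\ell)\sqrt s$.
So~\eqref{eq:log} gives $\log(1+b)\le\Delta(s,\ell)/\sqrt{ss'}\le f(\ell)/\sqrt{s'}$.
Let $v\equiv\beta_\ell/\beta_h\le1$, so that $f(\ell)=\sqrt v\,f(h)$.
Since $(1-v)\sqrt v\le2/(3\sqrt3)$,
\[ (\alpha_\ell-\alpha_h)\log(1+b)\le\frac{(1-v)\sqrt v}{2}\cdot\frac{\beta_hf(h)}{\sqrt{s'}}\le\frac{\beta_hf(h)}{3\sqrt{3s'}}. \]
Next, $h^+-h=f(h)$ and $h^+\le e$, so Lemma~\ref{lem:gain}(i) gives
\[ \log Q=\int_h^{h^+}\frac{\eps(s',\theta)}{\theta}\,d\theta\ge\frac{f(h)}e\cdot\frac{\beta_h}3\sqrt{\frac e{s'}}=\frac{\beta_hf(h)}{3\sqrt{es'}}. \]
The result follows because $e<3$. \qed

\subsection{Proof of Theorem~\ref{thm:target}}

For each $s$, the gain $g_t(s,k)$ is bounded by $e$ and upper semicontinuous in $k$.
So $V_T$ is upper semicontinuous by Fatou's lemma.
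It is positive on $(1,\sbar)$.
It tends to zero as $k\downarrow1$, because then $k_t\to1$ and $g_t\le\sqrt e\,f(k_t)\to0$.
Hence $V_T$ attains a positive maximum $V_T^*$, and a positive mass of students lie at or above every optimal target.

I show by induction on $T$, for all classes satisfying~\eqref{C}, that every course that is not targeted has value less than $V_T^*$.
If $T=1$, then such a course has a threshold above $\sbar$ and value zero.

Now let $T=n+1\ge2$.
Take a course that is not targeted, and let $c$ be its first threshold.
If $c>\sbar$, then the first task has no effect, so the value is at most $V_n^*<V_{n+1}^*$.
Suppose $c\le\sbar$.
The distribution of skill after the first task satisfies~\eqref{C} with $n$ tasks.
If the last $n$ tasks are not targeted at an optimal target for that distribution, replace them with tasks that are.
By the induction hypothesis, any such replacement strictly raises the value.
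Let $W$ be the value of the resulting course and $k'$ the target of its last $n$ tasks.

After the first task, nobody has skill in $[c,c^+)$.
So $k'\notin[c,c^+)$, since otherwise~\eqref{M} would make $c^+$ a better target.
If $k'=c^+$, then the resulting course is targeted at $c$.
A replacement must then have occurred, so the original value is less than $W\le V_T^*$.
In the two remaining cases, I show that $W<V_T^*$.

\emph{Case 1: $k'>c^+$, so the target moves up.}
Put $\ell=c$ and write $k'=P_\ell(h)$, where $\ell<h\le\sbar$ and $F([h,\sbar])>0$.
Students who start below $h$ gain nothing after the first task.
On task $t\ge1$, a student who starts at $s\ge h$ gains
\[ g_{t-1}(P_\ell(s),P_\ell(h))<g_{t-1}(P_h(s),P_h(h))=g_t(s,h), \]
where the inequality follows from~\eqref{M}.
Thus
\[ W<m_0(\ell)+\sum_{t=1}^nm_t(h). \]
If $m_0(\ell)\le m_0(h)$, then $W<V_T(h)$.
Otherwise Lemma~\ref{lem:sc} gives $m_t(h)\le m_t(\ell)$ for all $t$, and so $W<V_T(\ell)$.

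\emph{Case 2: $k'<c$, so the target moves down.}
Put $h=c$ and $\ell=k'$.
Then $F([\ell,\sbar])>0$, and the course has thresholds $h_0,\ell_0,\ldots,\ell_{n-1}$.
A student who starts at $s<h$ gains $\sum_{t<n}g_t(s,\ell)$.

For $s\ge h$, let $s_t$ be his skill in the course targeted at $\ell$.
By~\eqref{M} and~\eqref{C}, we have $\ell_t\le h_t$, $h_{t+1}\le e$, and $s_{t+1}\le e$ for each $t<n$.
So Lemma~\ref{lem:exchange} gives $P_{\ell_t}(P_{h_t}(s_t))\le P_{h_{t+1}}(s_{t+1})$.
Each $P_\theta$ is increasing, so chaining these inequalities bounds his final skill:
\[ P_{\ell_{n-1}}\circ\cdots\circ P_{\ell_0}\circ P_{h_0}(s)\le s_n+\Delta(s_n,h_n)<s_n+g_n(s,h). \]
The last step holds because $s_n$ is less than his skill after $n$ tasks of the course targeted at $h$.
Thus
\[ W\le\sum_{t<n}m_t(\ell)+m_n(h). \]
If $F([h,\sbar])=0$, then $m_n(h)=0<m_n(\ell)$, and so $W<V_T(\ell)$.
If $F([h,\sbar])>0$, then the displayed inequality is strict.
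In that event, $m_n(h)\le m_n(\ell)$ implies $W<V_T(\ell)$.
If instead $m_n(h)>m_n(\ell)$, then Lemma~\ref{lem:sc} implies $m_t(h)>m_t(\ell)$ for all $t$, and so $W<V_T(h)$. \qed

\subsection{Proof of Theorem~\ref{thm:cs}}

\emph{Part (i).}
Condition~\eqref{C} also holds for shorter courses, so it suffices to take $T'=T-1$.
Suppose $\ell<k$ is optimal for $T-1$ tasks.
Then $V_{T-1}(\ell)\ge V_{T-1}(k)$, so $m_t(\ell)\ge m_t(k)$ for some $t<T-1$.
Since $F([k,\sbar])>0$, Lemma~\ref{lem:sc} gives $m_{T-1}(\ell)>m_{T-1}(k)$.
Hence $V_T(\ell)>V_T(k)$, a contradiction.

\emph{Part (ii).}
For fixed effort intensities, raising AI's output weakly lowers every student's skill.
So~\eqref{C} holds at every output in $[\ybar,\ybar']$.
Write $h$ for the given optimal target at $\ybar$, and suppose $\ell<h$ is optimal at $\ybar'$.
Let $\Psi(y)\equiv V_T(\ell)-V_T(h)$, evaluated when AI's output is $y\in[\ybar,\ybar']$.
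This function is smooth because $\ybar'<\ell$, and $\Psi(\ybar)\le0\le\Psi(\ybar')$.

I show below that $\Psi'<0$ wherever $\Psi\ge0$.
The only maximizer of $\Psi$ is then the left endpoint, so $\Psi(\ybar)>\Psi(\ybar')$, a contradiction.
Fix $y$ and choose units so that $y=1$.

\emph{Step 1: a recursion for the loss from better AI.}
For any target $k$ and any $s\in[k,\sbar]$, let $D_t(s,k)\equiv-\partial s_t/\partial\log y$ in the course targeted at $k$.
Let $K_t\equiv D_t(k,k)$.
Write $\alpha_t$ and $\beta_t$ for values at $k_t$, and $g_t$ for $g_t(s,k)$.
By~\eqref{eq:br}, $u^*$ is proportional to $s^{1-\beta}$.
So a marginal fall in $\log y$ changes the intensity at which the target is indifferent as much as a rise in $\log k_t$ that is $1/(1-\beta_t)$ times as large.
Differentiating the law of motion gives $D_0=0$ and $D_{t+1}=A_tD_t+B_t$, where $A_t\equiv1+\alpha_tg_t/s_t$ and
\[ B_t\equiv\eps(s_t,k_t)\,g_t\Big(\frac{K_t}{k_t}+\frac1{1-\beta_t}\Big)
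=J(k_t)\,N(s_t,k_t)\Big(1+\frac{(1-\beta_t)K_t}{k_t}\Big)\Big(\frac{s_t}{k_t}\Big)^{\alpha_t}. \]
When $s=k$ we have $\alpha+\eps=E$, so the recursion becomes
\[ K_{t+1}=(1+f'(k_t))K_t+J(k_t)N(k_t,k_t). \]
By Lemma~\ref{lem:gain} and induction, $K_t$ is nonnegative and nonincreasing in $k$.

\emph{Step 2: $D_t/s$ is nonincreasing in $s$.}
Each $g_t/s_t$ is decreasing in $s$.
So $A_t$ and $s_t/s=\prod_{j<t}(1+g_j/s_j)$ are nonincreasing in $s$.
So are $N(s_t,k_t)$ and $s_t^{\alpha_t}/s=(s_t/s)s_t^{\alpha_t-1}$, and hence $B_t/s$.
The claim follows by induction.

\emph{Step 3: $D_t\exp(-s_t/(2s))$ is nonincreasing in $k$.}
In this step, primes denote derivatives in $k$.
Since $\alpha_t/s_t$ is decreasing in $k$ and at most $1/(2s)$, and $g_t'\ge0$, we have $(\log A_t)'\le g_t'/(2s)$.
The first three factors in the last expression for $B_t$ are positive and nonincreasing in $k$.
Since $s_t\ge k_t$ and $\alpha_t'\le0\le k_t'$, it follows that
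\[ (\log B_t)'\le\alpha_ts_t'/s_t\le s_{t+1}'/(2s). \]
So $A_t\exp(-g_t/(2s))$ and $B_t\exp(-s_{t+1}/(2s))$ are nonincreasing in $k$.
The claim follows by induction, because $s_{t+1}=s_t+g_t$.

\emph{Step 4: aggregation.}
Write $D\equiv D_T$ and $G(s,k)\equiv\sum_{t<T}g_t(s,k)$, both equal to zero for $s<k$.
Define
\[ \lambda\equiv\frac{D(h,\ell)}{h\,G(h,\ell)}>0. \]
If $\ell\le s<h$, then Step~2, $s>1$, and~\eqref{M} give $D(s,\ell)\ge s\lambda G(h,\ell)\ge\lambda G(s,\ell)$.

If $s\ge h$, let $Y\equiv G(s,h)-G(s,\ell)>0$.
By~\eqref{M} and~\eqref{C}, we have $G(h,\ell)+Y\le G(s,h)<e-1<2$.
Steps~3 and~2, together with $e^x-1\le x/(1-x)$ on $[0,1)$, give
\[ D(s,h)-D(s,\ell)\le D(s,\ell)\big(e^{Y/(2s)}-1\big)\le\lambda G(h,\ell)\,\frac{Y}{2-Y/s}<\lambda Y. \]
Since $F([h,\sbar])>0$, integrating over $s$ gives $-\partial\Psi/\partial\log y>\lambda\Psi$.
So $\Psi'<0$ wherever $\Psi\ge0$. \qed

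\subsection{Proof of Theorem~\ref{thm:median}}

The function $H(k)\equiv-\log(S(k)/S(1))$ is continuous and convex on $[1,\sbar)$, and rises from zero to infinity.
Choose $p>1$ with $H(p)=2/3$.
It suffices to show that every optimal target is at most $p$.
By Theorem~\ref{thm:cs}(i), I may assume $T=1$.

For $k<\sbar$, let $Z_k$ have the distribution of $s-k$ conditional on $s\ge k$.
Then
\[ V_1(k)=f(k)\,S(k)\,\mathbb E\big[(1+Z_k/k)^{\alpha(k)}\big]. \]
By log-concavity, $\Pr(Z_k\ge x)=S(k+x)/S(k)$ is nonincreasing in $k$.
Since $\alpha$ is decreasing, the expectation is nonincreasing in $k$.
Let $k\in(p,\sbar)$ and $v\equiv(k-1)/(p-1)>1$.
Convexity gives $H(k)\ge2v/3$, and Lemma~\ref{lem:gain}(v) gives $f(k)\le v^{2/3}f(p)$.
Therefore
\[ \frac{V_1(k)}{V_1(p)}\le\big(ve^{1-v}\big)^{2/3}<1. \]
Also $V_1(\sbar)=0$.
So every optimal target is at most $p$.
The last claim of the theorem holds because every target exceeds one. \qed

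\subsection{Proof of Theorem~\ref{thm:waves}}\label{app:waves}

\emph{Step 1: preliminaries.}
Optimal courses exist without~\eqref{C}.
To see this, allow $\eta=0$ and assign it zero gain, so that it is equivalent to $\eta=1$.
Skill after a task is then upper semicontinuous in $(s,\eta)$ and increasing in $s$.
So final skill, and hence the value, is upper semicontinuous on the compact set $[0,1]^T$.

By~\eqref{eq:theta}, $\log(\theta/(\pi\eta))=\Lambda/(1-\beta)$.
So~\eqref{eq:N} can be written as
\begin{equation}\label{eq:Neta}
N/\beta=2/\eta-1+\log(\pi\eta/s).
\end{equation}
The right side has negative derivatives in $\eta$ and $s$, and it diverges to $+\infty$ as $\eta\to0$.
It has the same sign as $\partial\Delta/\partial\theta$.
By Lemma~\ref{lem:gain}(ii), $N(s,s)=1-z$ falls from $1$ to $-\infty$ as $s$ rises from one.
Its zero is $\hat s$.
At that point $z=1$, so $\hat s=e(1+\beta)$ and $\beta<1/\Lambda<1/\log(2/\pi)$.
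This proves~\eqref{eq:shat}.

Let $X\equiv\Delta/r$, which does not depend on $r$.
For $s>\hat s$, equation~\eqref{eq:Neta} shows that $X(s,\cdot)$ is single-peaked, with a maximizer $\vartheta(s)\in(1,s)$ at which $X_{\theta\theta}<0$.
It also shows that $\vartheta$ is smooth with $\vartheta'<0$.
Fix $s^*\in(\hat s,L)$, let $\theta^*\equiv\vartheta(s^*)$, and define the positive constants
\[ A\equiv-\tfrac12X_{\theta\theta}(s^*,\theta^*),\quad c\equiv-\vartheta'(s^*)X(s^*,\theta^*),\quad\xi\equiv X(\theta^*,\theta^*),\quad b\equiv\xi/c. \]

\emph{Step 2: the class.}
Let $t_i\equiv(5M+1)i$ for $i=0,\ldots,M$, and let $T\equiv t_M+1$.
The class has a top group with skill $s^*$ and mass one.
For $i=1,\ldots,M$, it also has a group $i$ with skill $\theta^*-crt_i$ and mass $5Ac^2r^2/\xi$.
Normalizing the total mass does not change which courses are optimal.
I let $r\to0$ with $T$ fixed.
All skills are at most $s^*+O(r)$, which is below $L$ for small $r$.

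\emph{Step 3: expansion of the value.}
Let $\Phi(s)\equiv s+rX(s,\vartheta(s))$.
In a given course, let $s_t$ be the top group's skill, and let $\delta_t\ge0$ be the amount by which its effort on task $t$ falls short of $X(s_t,\vartheta(s_t))$.
Since $\Phi'=1+O(r)$ near $s^*$, telescoping gives
\[ \Phi^T(s^*)-s_T=\sum_t\big[\Phi^{T-t-1}(\Phi(s_t))-\Phi^{T-t-1}(s_{t+1})\big]=(1+O(r))\,r\sum_t\delta_t. \]
The teacher can make every $\delta_t$ zero, and the other groups contribute $O(r^3)$ to the value.
So in an optimal course $\delta_t=O(r^2)$.
It follows that the top group always works and, by single-peakedness, that $\theta_t\to\theta^*$.
Taylor expansion then gives
\[ \delta_t=(A+o(1))(\theta_t-\vartheta(s_t))^2\qquad\text{and}\qquad\vartheta(s_t)=\theta^*-crt+o(r). \]
Writing $\theta_t=\theta^*+crw_t$, we see that $w=(w_t)$ stays bounded in optimal courses.

Consider any courses with bounded $w$, and let $I_i$ be the set of tasks on which group $i$ works.
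That group gains $r(\xi+o(1))$ on each such task.
So it works on task $t$ if and only if $w_t\le-t_i+b\,|I_i\cap[0,t)|+o(1)$.
The value is $\Phi^T(s^*)-s^*+Ac^2r^3(U+o(1))$, where
\[ U(w,I)\equiv5\sum_i|I_i|-\sum_t(w_t+t)^2. \]

\emph{Step 4: the limit problem.}
Consider maximizing $U$ over $w\in\mathbb R^T$ and sets of tasks $I_1,\ldots,I_M$, subject to
\begin{equation}\label{eq:limit}
w_t\le-t_i+b\,|I_i\cap[0,t)|\qquad\text{for all $i$ and all $t\in I_i$}.
\end{equation}
Take any sequence of optimal courses with $r\to0$.
Along a subsequence, $I$ is constant and $w$ converges, and the limit satisfies~\eqref{eq:limit}.
Conversely, suppose $(\tilde w,\tilde I)$ satisfies~\eqref{eq:limit} and let $\zeta>0$.
For small $r$, the course with offsets $\tilde w_t-\zeta$ makes each group $i$ work on all of $\tilde I_i$.
Comparing values and letting $r\to0$ and then $\zeta\to0$ shows that the limit $(w,I)$ solves the limit problem.

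\emph{Step 5: solutions of the limit problem.}
In a solution, $w_t$ is the minimum of $-t$ and the bounds that~\eqref{eq:limit} imposes on task $t$.
Hence $I_i$ contains every $t\ge t_i$, because adding such a task preserves feasibility.
Let $a_i\equiv\min I_i$ and $j\equiv\max_i(t_i-a_i)$.
Compared with the feasible choice $w_t=-t$ and $I_i=\{t_i,\ldots,T-1\}$, the solution gains at most $5Mj-j^2$.
So $j\le5M$, which means that $t_{i-1}<a_i\le t_i$ for every $i$.

On tasks $t\in[t_{i-1},t_i]$, later groups therefore impose no bounds, and earlier groups impose bounds of at least $-t$.
So on those tasks
\begin{equation}\label{eq:w}
w_t=\begin{cases}\min\{-t,\,-t_i+b\,|I_i\cap[0,t)|\}&\text{if }t\in I_i,\\-t&\text{otherwise.}\end{cases}
\end{equation}
Suppose $a_i\ge t_i-1$.
Add tasks $t_i-2$ and $t_i-1$ to $I_i$, and set $w_t=-t_i$ on both.
This is feasible.
It raises $U$ by $5-4$ if $a_i=t_i-1$, and by $10-5$ if $a_i=t_i$.
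Both contradict optimality, so $a_i\le t_i-2$.
Then~\eqref{eq:w} and $b>0$ give
\[ w_{a_i}=-t_i<\min\{w_{a_i-1},w_{a_i+1}\}. \]
Effort intensity is increasing in the threshold.
So the distinct tasks $a_1,\ldots,a_M$ are remedial far enough along the subsequence.

Thus there is no sequence of optimal courses with $r\to0$ that all have fewer than $M$ remedial tasks.
The theorem therefore holds for all sufficiently small $r$. \qed

\subsection{Proof of Proposition~\ref{prop:long}}

For $s>1$, let $\Phi(s)\equiv s+\max_{\theta\in(1,s]}\Delta(s,\theta)$.
The increment $\Phi(s)-s$ is positive, increasing, and at most $r\sqrt{2\pi s}$.
Fix $k\in(1,\sbar)$.
Then $\Phi^T(k)\to\infty$, so $\Phi^j(k)\ge\sbar$ for some $j$.
Since $\Phi(s)/s\to1$ as $s\to\infty$, it follows that $\Phi^T(k)/\Phi^T(\sbar)\to1$.

Some course takes the student who starts at $k$ to $\Phi^T(k)$, and it takes all stronger students at least as far.
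No course takes anyone beyond $\Phi^T(\sbar)$.
So the mass $\omega_T$ of students who ever work in an optimal course satisfies
\[ \omega_T\,\Phi^T(\sbar)\ge F([k,\sbar])\,\big(\Phi^T(k)-\sbar\big). \]
Hence $\liminf\omega_T\ge F([k,\sbar])$.
Letting $k\downarrow1$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:foresight}}

Fix a course.
A student's continuation value is nondecreasing in his skill, because he can copy the choices he would make with less skill.
Consider a skill level and task at which a myopic student works.
Working with effort $x^*$ gives at least the current payoff from delegating and leaves more skill, so a forward-looking student also works.
Any effort below $x^*$ gives a strictly lower current payoff and less skill, so he exerts at least $x^*$.
Thus his skill after each task is at least that of a myopic student who began the task with the same skill.
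The myopic law of motion is increasing in skill, so the result follows by induction on $t$. \qed

\end{document}
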